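# Memory effects in dilepton yields from dropping-mass vector mesons: an exact rate equation in complex time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilepton production from a vector meson with time dependent mass, width, photon coupling and ambient temperature is studied in the Kadanoff-Baym framework. For analytic but otherwise arbitrary histories, and at any width, the two-time problem is reduced to a time-local rate equation on a contour displaced by $i/2T$. This gives the Boltzmann part of the yield exactly, and the Bose corrections are bounded from both sides. A closed formula for the spectrum follows, with an explicit error bound. The memory enhancement for dropping masses, previously computed numerically for selected scenarios, is thereby obtained analytically. It survives even when the medium evolves arbitrarily slowly compared with the meson lifetime. We also show that folding a fixed-volume rate with a growing volume, as in the calculations that reported an enhancement of 3–4, overcounts the mesons. In an estimate for the NA60 fireball, dilution removes 60–75% of the meson excess.

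## 1. Introduction

Lepton pairs leave a heavy ion reaction without rescattering, and at low invariant mass they record the spectral distribution of the $\rho$-meson in hot matter. They therefore test whether its mass drops as chiral symmetry is restored [1]. The NA60 data [2] disfavor this when they are compared with equilibrium rates folded with a fireball evolution. Such folding, at most supplemented by viscous corrections, remains the standard method [3].

Greiner and Schenke [4–6] tested this method by solving the Kadanoff-Baym equations numerically. For two parameterizations of a dropping mass they found up to 3–4 times the quasi-equilibrium yield, and they argued that the full two-time calculation is indispensable. To our knowledge these are still the most complete results on the question.

General nonequilibrium emission formulas are given in [7], and photons from a changing quark mass were studied in [8]. Time-local descriptions have been derived from a first order gradient expansion [9], from a WKB approximation [10], and from distorted waves in the semiclassical limit of small width [11]. These assumptions are doubtful for a broad meson in a short-lived fireball.

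Here we obtain a time-local description without any of them. The main results are the bounds (10), the exact representation (12)–(13), and the closed formula (16). From these we derive the enhancement explicitly for broad and for narrow mesons. We then include the dilution of the fireball, which is absent from the mode equations of [4–6].

## 2. Equilibrium vs. nonequilibrium yields

As in [6], the medium is homogeneous and all polarizations are treated alike. We describe its expansion by scale factors $l_i(t)$, with volume $V\propto l_1l_2l_3$. A mode then has momentum $k_i(t)\propto1/l_i(t)$, and $V d^3k$ is constant. A pair of mass $M$ has the local energy $\omega(t)=\sqrt{M^2+\mathbf k^2(t)}$. We write

$$
\frac{dN_{ll}}{dM^2}=\frac{e^4}{(2\pi)^5}\,\frac{\mathcal L(M)}{M^2}\int V d^3k\;Y , \tag{1}
$$

where $\mathcal L=(1+2m_l^2/M^2)\sqrt{1-4m_l^2/M^2}$.

Let $c=m^{*2}/g^*$ be the vector meson dominance coupling, $\Gamma$ the total width, and $n(\nu)=1/(e^\nu-1)$. The strength of meson production is $\Gamma_{\rm in}$. It equals $\Gamma$ in the thermal phase and is switched off at freeze-out. The quasi-equilibrium yield is

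$$
Y_{\rm eq}=\int dt\,\frac{c^2\,\Gamma_{\rm in}\,n(\omega/T)}{|p|^2},\qquad p=m^{*2}-M^2+i\omega\Gamma . \tag{2}
$$

Out of equilibrium it is replaced by

$$
Y=\int dt_1dt_2\,\bar f(t_1)\,iD^<(t_1,t_2)\,f(t_2),\qquad f=\frac{c}{\sqrt{2\omega}}\,e^{-i\int^t\omega}, \tag{3}
$$

where the bar denotes complex conjugation. At fixed volume, (3) is the rate of [4] integrated over all times. The two time orderings combine into the double integral, and each free photon propagator supplies a factor $1/M^2$. With expansion, (3) for the canonically normalized mode defines our model.

The meson correlator is $D^<=D^{\rm ret}\Sigma^<D^{\rm adv}$. For ${\rm Im}\,\Sigma^{\rm ret}=-\omega\Gamma$, the function $G=-D^{\rm ret}$ obeys

$$
\left[\partial_t^2+\Gamma\partial_t+\tfrac12\dot\Gamma+m^{*2}+\mathbf k^2\right]G(t,t')=\delta(t-t'). \tag{4}
$$

Resonant self energies are included at the end of Section 3.3.

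## 3. Exact dilepton yields from evolving media

### 3.1 Self energies

A local KMS ansatz leaves open at which time $T$ is evaluated, and it does not guarantee a positive kernel. We instead cool the bath by rescaling its Hamiltonian in proportion to $T(t)$, an idea that goes back to Luttinger [12]. The bath is then stationary in the thermal time $\theta(t)=\int^tT\,dt$, and

$$
i\Sigma^<(t_1,t_2)=\sqrt{\Gamma_{\rm in}(t_1)\Gamma_{\rm in}(t_2)}\;T(t_1)T(t_2)\int\frac{d\nu}{\pi}\,\nu\,n(\nu)\,e^{-i\nu[\theta(t_1)-\theta(t_2)]}. \tag{5}
$$

This kernel is positive. It differs from the local KMS form, evaluated at $(t_1+t_2)/2$, only at second order in the derivatives of $T$ and $\Gamma_{\rm in}$. Its commutator part is $2i\sqrt{\Gamma_{\rm in}(t_1)\Gamma_{\rm in}(t_2)}\,\delta'(t_1-t_2)$ for every $T(t)$. For $\Gamma_{\rm in}=\Gamma$ this corresponds exactly to the friction in (4). After freeze-out $\Sigma^<$ vanishes, as in [4].

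We specify the history by the pole position $W(t)-i\Gamma(t)/2$. Following Milne [13], put

$$
m^{*2}+\mathbf k^2=W^2+\tfrac14\Gamma^2-W^{1/2}\partial_t^2W^{-1/2}.
$$

Substitution shows that the exact solution of (4) for $t>t'$ is

$$
G(t,t')=\frac{e^{-\int_{t'}^t\Gamma/2}\,\sin\int_{t'}^tW}{\sqrt{W(t)W(t')}} . \tag{6}
$$

Define $b=\sqrt{\Gamma_{\rm in}/W}$, and fix an integer $J\ge1$ and a number $0<\delta\le\frac12$. We make the following regularity assumption.

**(A)** As functions of $\theta$, the quantities $T^{\pm1}$, $W^{\pm1}$, $\Gamma$, $b$ and $f$ are analytic and bounded in a strip slightly wider than $-(J+\delta)/2\le{\rm Im}\,\theta\le0$. At both ends of the strip, $T$, $W$ and $\Gamma$ tend uniformly to positive constants and $b$ vanishes exponentially.

This restricts neither the width nor the size of the changes. At constant $T$, a step $\tanh(t/t_s)$ is regular in the strip if $t_s>(J+\delta)/\pi T$. For $J=1$, $\delta=\frac12$ and $T=175$ MeV this is 0.54 fm/$c$.

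### 3.2 Quantum interference and complex time

We first express the yield through a distorted wave, in the spirit of [11]. Let

$$
h(t)=\sqrt{\Gamma_{\rm in}(t)}\int_t^\infty dt'\,G(t',t)f(t'),\qquad \hat h(\nu)=\int d\theta\,e^{i\nu\theta}h .
$$

Inserting (5) into (3) gives

$$
Y=\int\frac{d\nu}{\pi}\,\nu\,n(\nu)\,|\hat h(\nu)|^2\ \ge 0. \tag{7}
$$

All interference between different production and decay times is contained in $\hat h$. Splitting the sine in (6), we have $h=ba$ with

$$
a=\frac{a_+-a_-}{2i},\qquad a_\pm(t)=\int_t^\infty dt'\,\frac{f(t')}{\sqrt{W(t')}}\,e^{-\int_t^{t'}(\Gamma/2\mp iW)} .
$$

Differentiation yields

$$
\dot a=(\Gamma/2-iW)\,a-q,\qquad q=Wa_- . \tag{8}
$$

By (A), the real part of $(\Gamma/2\mp iW)/T$ tends to positive constants at both ends of the strip. The kernels in $a_\pm$ therefore decay exponentially along every horizontal line. Hence $a$ and $q$ are analytic and bounded in the strip, and $h$ decays exponentially. By Cauchy's theorem, $h(\theta-is)$ has the Fourier transform $e^{-s\nu}\hat h(\nu)$.

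A Boltzmann factor is thus equivalent to a displacement of the whole history, which extends the shift by $i/2T$ familiar from equilibrium [14]. Let $\mathcal C_j$ be the curve ${\rm Im}\,\theta=-j/2$. We parameterize it as $z(t)$, with $\int_t^{z(t)}T=-ij/2$, so that $z\approx t-ij/2T(t)$. From now on a prime on a function denotes $d/dt$ along this curve. Parseval's identity gives

$$
Q_j\equiv\int\frac{d\nu}{\pi}\,\nu\,e^{-j\nu}|\hat h|^2=2\,{\rm Re}\int_{\mathcal C_j}dt\;i\,\bar h\,h' . \tag{9}
$$

*Under assumption (A) the yield satisfies*

$$
0\ \le\ Y-\sum_{j=1}^JQ_j\ \le\ \Delta\equiv\frac1\delta\int_{\mathcal C_{J+\delta}}d\theta\,|h|^2 . \tag{10}
$$

To prove this, note that for all real $\nu$

$$
\nu\,n(\nu)=\sum_{j=1}^J\nu\,e^{-j\nu}+e^{-J\nu}\,\nu\,n(\nu).
$$

The last term is positive, and Jensen's inequality gives

$$
\frac1{\nu\,n(\nu)}=\int_0^1e^{\nu y}dy\ \ge\ \int_0^{2\delta}e^{\nu y}dy\ \ge\ 2\delta\,e^{\delta\nu}.
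$$

Inserting both relations into (7) and using Parseval's identity proves (10).

Negative frequencies, and with them pair creation by the changing medium, are included. Ref. [5] drops the vacuum part by replacing $\nu n(\nu)$ with $|\nu|n(|\nu|)$. That function lies between $\sum_j\nu e^{-j\nu}$ and $\nu n(\nu)$, so (10) holds for this prescription too.

The bracket is tight near equilibrium. For $J=1$ and $\delta=\frac12$ one has $\Delta/Q_1=(T/\omega)e^{-\omega/2T}$ there, which is 2.3% at $\omega/T=4.5$.

Analyticity cannot be dispensed with. Suppose that only $b$ varies. Then $h=a_0\,b\,e^{-i\omega t}$, where $a_0$ falls like a power of $\omega$. Since $\nu n(\nu)\ge1$ for $\nu\le0$, Eq. (7) gives $Y\ge\pi^{-1}|a_0|^2\int_{\omega/T}^\infty|\hat b|^2d\nu$. A spectrum that falls like a power times $e^{-\omega/T}$ therefore forces $b$ to be analytic for $|{\rm Im}\,\theta|<\frac12$.

### 3.3 The rate equation

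Evaluate all functions on $\mathcal C_j$ and define

$$
\mu=(\Gamma/2-iW)\,z',\qquad v=q\,z',\qquad B=-{\rm Im}\left(|b|^2\mu+\bar b\,b'\right). \tag{11}
$$

*Let $R$ be the solution of*

$$
R'=B-2\,({\rm Re}\,\mu)\,R \tag{12}
$$

*that vanishes in the distant past. Then, exactly,*

$$
Q_j=4\,{\rm Re}\int dt\;Z\,\bar v\,a,\qquad Z=R+\tfrac i2|b|^2,\qquad a(t)=\int_t^\infty dt_1\,v(t_1)\,e^{-\int_t^{t_1}\mu}. \tag{13}
$$

On the contour, (8) reads $a'=\mu a-v$. Together with $h=ba$ and (12), this implies

$$
{\rm Re}(i\bar hh')=B|a|^2+|b|^2\,{\rm Re}(i\bar va),\qquad
\left(R|a|^2\right)'=B|a|^2-2R\,{\rm Re}(\bar va).
$$

Now subtract the second identity from the first and integrate. The boundary term vanishes, because $a$ is bounded and $R$ decays exponentially at both ends. This proves (13).

Equation (12) does not involve the pair mass, so one solution serves for the entire spectrum. It is a Boltzmann equation. Put $x=-2\,{\rm Im}\int_t^{z(t)}W$, so that $2\,{\rm Re}\,\mu={\rm Re}(\Gamma z')-x'$. The occupation number $N=Re^{-x}$ then obeys

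$$
N'=B\,e^{-x}-{\rm Re}(\Gamma z')\,N . \tag{14}
$$

If the medium varies slowly on the scale $1/T$, the three coefficients reduce to $B=\Gamma_{\rm in}$, $x=jW/T$ and ${\rm Re}(\Gamma z')=\Gamma$. For $j=1$, the function $R$ is therefore the fugacity of the mode. No quasiparticle approximation has been made.

The restriction to a single pole is not essential. The resonance-hole self energy of [4] has the imaginary part of a term proportional to $\omega^2/(\omega^2-E^2+i\omega\Gamma_R)$, which is generated by one additional damped oscillator.

For any finite set of oscillators the distorted wave is a vector obeying $y'=\mathsf My-\mathsf v$. Each independent bath $l$ contributes a term (7) with $h_l=\mathsf b_ly$. Assume that the coefficients are analytic and bounded, that the $\mathsf b_l$ decay as in (A), and that the limiting systems at both ends are damped. Then (10) holds for each bath, and the two identities above give

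$$
\mathsf R'=\mathsf B-\mathsf M^\dagger\mathsf R-\mathsf R\mathsf M,\qquad
Q_j=4\,{\rm Re}\int dt\;\mathsf v^\dagger\Big(\mathsf R+\tfrac i2\sum_l\mathsf b_l^\dagger\mathsf b_l\Big)y .
$$

Here $\mathsf B$ is the Hermitian part of $i\sum_l\mathsf b_l^\dagger(\mathsf b_l'+\mathsf b_l\mathsf M)$. Applied to (4) as a first order system, this version needs no pole parameterization. It therefore also covers masses that pass through zero.

### 3.4 The spectrum in closed form

We return to a single pole and suppose that $b$ and $v$ have no zeros on the contour. Write $v=|v|e^{-i\varphi}$ and define

$$
F=\sqrt Z\,|v|,\qquad \lambda=\mu+i\varphi'+\frac{Z'}{2Z}. \tag{15}
$$

*If ${\rm Re}\,\lambda>0$ and $F/\lambda\to0$ at both ends, then*

$$
\left|\,Q_j-4\,{\rm Re}\int dt\,\frac{F^2}{\lambda}\,\right|\ \le\ 4\int dt\,\frac{|(F/\lambda)'|^2}{{\rm Re}\,\lambda}. \tag{16}
$$

For the proof, set $\alpha=\sqrt Z\,e^{i\varphi}a$. Then $\alpha'=\lambda\alpha-F$, and (13) becomes $Q_j=4\,{\rm Re}\int F\alpha$. Decompose $\alpha=F/\lambda+\epsilon$ and let $r=(F/\lambda)'$. The remainder obeys $\epsilon'=\lambda\epsilon-r$ and vanishes at both ends. Since $(F/\lambda)\,r$ is a total derivative,

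$$
\int F\epsilon=\int\frac F\lambda\,(\epsilon'+r)=-\int r\,\epsilon .
$$

Integrating $(|\epsilon|^2)'$ gives $\int{\rm Re}\,\lambda\,|\epsilon|^2={\rm Re}\int\bar\epsilon\,r$. By the Cauchy-Schwarz inequality, $\int{\rm Re}\,\lambda\,|\epsilon|^2\le\int|r|^2/{\rm Re}\,\lambda$. A second application gives $|\int r\epsilon|\le\int|r|^2/{\rm Re}\,\lambda$, which proves (16).

The error is of second order in the gradients of $F$ and $\lambda$. The bound can be improved when the pole sweeps quickly through $M$. Suppose that $F$ and $\lambda$ continue analytically to $0\le{\rm Im}\,t\le d$, with $\lambda^{\pm1}$ bounded and $F$ decaying exponentially. Then $\alpha$ continues through its linear equation and decays as well. The integrals $\int F\alpha$ and $\int F^2/\lambda$ can both be moved to ${\rm Im}\,t=d$, and the bound can be evaluated there provided ${\rm Re}\,\lambda>0$. For a rising mass the shift adds about $d(\dot W-\dot\omega)$ to ${\rm Re}\,\lambda$, so a small width is no obstacle. After an abrupt freeze-out ${\rm Re}\,\lambda$ can tend to zero, and (13) should then be used instead.

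To display the content of (16), let the medium vary on a scale $\tau$, and keep the lowest order in $1/T\tau$ and $1/W\tau$. Equations (11), (12) and (15) give

$$
|v|^2=\frac{Wc^2\,e^{-j\omega/T}}{2\omega\,[(W+\omega)^2+\Gamma^2/4]},\qquad Z=R+\frac{i\Gamma_{\rm in}}{2W},\qquad\lambda=\frac{\Gamma_{\rm in}}{2R}-i(W-\omega).
$$

For $j=1$ the closed form becomes

$$
Q_1\simeq\int dt\,\frac{c^2\,\Gamma_{\rm in}\,e^{-\omega/T}}{\left[(W+\omega)^2+\frac{\Gamma^2}{4}\right]\left[(W-\omega)^2+\frac{\Gamma_{\rm in}^2}{4R^2}\right]},\qquad
\dot R=\Gamma_{\rm in}-\Big(\Gamma-\frac{d}{dt}\frac WT\Big)R . \tag{17}
$$

The instantaneous value $R=\Gamma_{\rm in}/\Gamma$ returns the Boltzmann limit of (2). In the thermal phase, memory thus amounts to a single change: **the width in the resonant denominator is divided by the fugacity**. The peak of the integrand grows by $R^2$ and the area of the line by $R$, while the wings are unchanged.

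### 3.5 Yields at constant temperature

Let $T$ and $\mathbf k$ be constant, and let $W$, $\Gamma$, $b$ and $c$ be fixed functions of $t/\tau$ obeying (A). We send $\tau\to\infty$ at fixed $\omega$ and fixed $T\tau$, so that $\Gamma\tau\to\infty$. Assume that ${\rm Re}\,\Gamma-2|{\rm Im}\,W|$ has a positive lower bound on $\mathcal C_1$. *Then*

$$
Y=e^{-\omega/T}\int dt\,\left|\frac{c^2\,\Gamma_{\rm in}}{p^2}\right|_{t-i/2T}\left[1+O(\tau^{-1})\right]. \tag{18}
$$

This is the quasi-equilibrium formula with the medium evaluated at complex time.

To derive it, note that the assumption makes the kernels of $q$ and $a$ decay at a rate independent of $\tau$. One integration by parts in each gives

$$
q=\frac{\sqrt W f}{\Gamma/2+i(W+\omega)},\qquad a=\frac{\sqrt Wf}{p},
$$

with uniform errors $O(\tau^{-1}e^{-\omega/2T})$. By (8), $a'=-i\omega a$ to the same accuracy. Equation (9) then gives $Q_1=2\omega\int|h|^2dt\,[1+O(\tau^{-1})]$, which is the right side of (18). For small $\delta$ the kernels also decay on $\mathcal C_{1+\delta}$. Hence $\Delta/Q_1=O(e^{-\delta\omega/T})$, which is exponentially small in $\tau$.

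At constant $\Gamma$, expanding $m^{*2}(t-i/2T)$ to first order gives

$$
p=m^{*2}-M^2+i\omega\Gamma(1-\eta),\qquad\eta=\frac{1}{2\omega\Gamma T}\frac{dm^{*2}}{dt}. \tag{19}
$$

A uniform sweep across the resonance therefore enhances the yield by $1/(1-\eta)$. For a meson at rest, $\eta=\dot m^*/\Gamma T$.

Since $\eta$ stays fixed in the limit, the condition $\Gamma\tau\gg1$ does not justify the quasi-equilibrium approximation. One also needs $\Gamma\tau\gg\Delta m/T$, where $\Delta m$ is the total mass shift. This explains why dropping masses are especially sensitive to memory.

Ref. [4] considers a shift from 400 to 770 MeV in 7.18 fm/$c$, with $\Gamma=150$ MeV and $T=175$ MeV. Here $\eta=0.39$ and $1/(1-\eta)=1.6$. This is comparable to the largest factor, 1.8, found there with a finite emission window.

## 4. Dilepton yields from an expanding fireball

The roles of cooling and expansion are clearest for a narrow meson. Multiply $W$, $\omega$ and $T$ by $\Lambda\to\infty$, at fixed $\Gamma$, $\Gamma_{\rm in}$ and $c$. If the histories are regular in a fixed strip around the real $t$ axis, (A) eventually holds for every $J$. Let the pole mass $m=\sqrt{W^2-\mathbf k^2}$ cross $M$ once, at $t_M$, with nonzero slope, and let its limits differ from $M$. *Then, asymptotically,*

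$$
Y\sim\left.\frac{\pi c^2N}{W\,|dm^2/dt|}\right|_{t_M},\qquad\dot N=\Gamma_{\rm in}\,n(W/T)-\Gamma N . \tag{20}
$$

This is the result expected from kinetic theory, and it follows from (9)–(12). In the limit, $B\to\Gamma_{\rm in}$ and $2\,{\rm Re}\,\mu\to\Gamma-j\,d(W/T)/dt$. An integration by parts gives $v=-i\sqrt Wf/(W+\omega)$, with corrections smaller by $1/\Lambda$. The stationary phase method then yields

$$
|a(t)|^2\sim\frac{2\pi\,|v(t_M)|^2}{|\dot W-\dot\omega|_{t_M}}\;e^{-2\int_t^{t_M}{\rm Re}\,\mu}\qquad(t<t_M),
$$

and a contribution of lower order for $t>t_M$.

Van der Corput's lemma [15] bounds $|a|$ uniformly by a constant times $\Lambda^{-1/2}\sup|v|$. The limit may therefore be taken under the integral $2\int B|a|^2$. The other term in (9), proportional to $|b|^2\bar va$, is smaller by $\Lambda^{-1/2}$. Using $|v(t_M)|^2\sim c^2e^{-jW/T}/8W^2$, we obtain (20) for $Q_j$, with $n$ replaced by $e^{-jW/T}$. The same calculation bounds $\Delta/Q_1$ by a constant times $e^{-J\inf(W/T)}$. Letting $J\to\infty$ completes the derivation.

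The quasi-equilibrium yield has $\Gamma_{\rm in}n/\Gamma$ in place of $N$. In the thermal phase the enhancement of the mass spectrum is thus $\int d^3k\,(N/W)\big/\int d^3k\,(n/W)$. For nonrelativistic mesons this is the oversaturation $\bar R$ of the total meson number.

For momentum independent widths, the total number per polarization is

$$
\mathcal N(t)=\int\frac{Vd^3k}{(2\pi)^3}\,N=\int_{-\infty}^tdt_1\,\Gamma_{\rm in}(t_1)\,V(t_1)\,n_{\rm eq}(t_1)\,e^{-\int_{t_1}^t\Gamma}, \tag{21}
$$

where $n_{\rm eq}$ is the equilibrium density. It follows that $\int\Gamma\mathcal N\,dt=\int\Gamma_{\rm in}Vn_{\rm eq}\,dt$, which is the quasi-equilibrium number of decays. Memory postpones decays to times of larger mass and coupling, but it does not add any.

In [4–6] the mode equations are solved at fixed $\mathbf k$, and the resulting rate is folded with $V(t)$. This replaces $V(t_1)$ in (21) by $V(t)$, so a meson produced at $t_1$ is counted $V(t)/V(t_1)$ times. For $V\propto e^{Ht}$ and constant $\Gamma>H$, the number of decays comes out too large by the factor

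$$
\frac{\Gamma}{\Gamma-H}. \tag{22}
$$

The same term is missing at finite width. In (17) the redshift adds $\sum_i(\dot l_i/l_i)\,k_i^2/WT$ to the relaxation rate of $R$, and the Boltzmann average of this term is $\dot V/V$.

The fireball used for NA60 [4,6] has $V=\pi(z_0+t)(r_0+a_\perp t^2/2)^2$, with $z_0=1$ fm, $r_0=5.15$ fm and $a_\perp=0.08\ {\rm fm}^{-1}$. It cools from $T_c=175$ MeV to 120 MeV between $t\approx3$ and 9 fm/$c$. Its volume grows by a factor 5.8 in this time, so that $H\approx0.29\ {\rm fm}^{-1}$. The factor (22) is then 1.6 for $\Gamma=150$ MeV and 1.3 for $\Gamma=250$ MeV.

Finally we estimate the oversaturation for the two mass parameterizations of [4],

$$
m_{\rm I}=m_\rho\,(1-0.15\,\varrho/\varrho_0)\left[1-(T/T_c)^2\right]^{0.3},\qquad m_{\rm II}=m_\rho\,(1-0.15\,\varrho/\varrho_0).
$$

We assume a baryon density $\varrho=1.5\,\varrho_0$ at $T_c$, falling as $1/V$, where $\varrho_0$ is the normal nuclear density. Then $m/T$ rises from 0 to 5.1 in case I and from 3.4 to 6.2 in case II. The density $n_{\rm eq}\propto m^2TK_2(m/T)$ drops by factors of about 50 and 25.

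We interpolate this drop exponentially, with rate $\kappa$. Without dilution, $\kappa=0.65$ and $0.53\ {\rm fm}^{-1}$. With dilution the relevant quantity is $Vn_{\rm eq}$, and $\kappa=0.36$ and $0.24\ {\rm fm}^{-1}$. Starting from equilibrium at $T_c$, Eq. (21) gives

$$
\bar R=\frac{\Gamma-\kappa\,e^{-(\Gamma-\kappa)\Delta t}}{\Gamma-\kappa}. \tag{23}
$$

At freeze-out, $\Delta t=6$ fm/$c$, the values are:

| Mass | $\Gamma$ (MeV) | $\bar R$ without dilution | $\bar R$ with dilution |
|---|---|---|---|
| I | 150 | 3.9 | 1.8 |
| I | 250 | 2.0 | 1.4 |
| II | 150 | 2.7 | 1.4 |
| II | 250 | 1.7 | 1.2 |

Dilution removes 60–75% of the excess $\bar R-1$. These numbers are estimates. They use the narrow limit and a schematic history, and they omit the line shape and the decays after freeze-out. They are therefore not a recomputation of the spectra in [4,6].

## 5. Summary and Conclusions

We have reduced the Kadanoff-Baym dilepton yield of a vector meson in an evolving thermal medium to a time-local rate equation. The reduction holds at any width, for all histories obeying (A), and with resonance-hole couplings. Each term of the Bose series is obtained exactly, and the remainder is bounded from both sides. As in earlier work, the medium is homogeneous and the self energies are prescribed.

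For a single pole the spectrum has the closed form (16), with an explicit error bound. At lowest order, memory divides the width in the resonant denominator by the meson fugacity. Its size is set by the rate of change of $m/T$ relative to $\Gamma$, and it can remain large when $\Gamma\tau\gg1$.

This confirms the conclusion of Greiner and Schenke that dropping mass scenarios require memory effects, and it extends their result from two parameterizations to general histories. Their prescription for the expansion, however, counts the remembered mesons more than once. Our estimate indicates that the enhancement in an expanding fireball is substantially smaller than the reported factor of 3–4.
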